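\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oK}{\overline{K}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tX}{\widetilde{X}}
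\newcommand{\tf}{\widetilde{f}}
\newcommand{\Lur}{L^{\mathrm{ur}}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\title[Essential dimensions of large iterates]{Essential dimensions of large iterates of polarized endomorphisms of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a polarized endomorphism of a normal complex projective variety $X$, with arbitrary singularities. We determine the essential dimension of $f^s$ for all large $s$. It equals $\dim(X)-\delta(f)$, where the defect $\delta(f)$ is read off from abelian varieties acting on quasi-\'etale covers of $X$. As a consequence, on any projective variety the dynamical Manin--Mumford condition forces an iterate of $f$ to be incompressible. This answers a question of Luo, Oguiso and Zhang. We also obtain the optimal bound $\ed(f^s)\geq\frac12\dim(X)$ for large $s$.
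\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Varieties are defined over $\C$ unless another ground field is named.

\medskip

A generically finite dominant map $f\colon X\dashrightarrow Y$ may be birational to the base change of a map between varieties of smaller dimension. The least dimension that occurs in this way is the \emph{essential dimension} $\ed(f)$ of Buhler and Reichstein \cite{BR97}, and $f$ is \emph{incompressible} when $\ed(f)=\dim(X)$. We study this number for \emph{$q$-polarized} endomorphisms of projective varieties, that is, those with $f^*H\sim qH$ for an ample divisor $H$ and an integer $q>1$.

After proving that multiplication maps of abelian varieties are incompressible, Koll\'ar and Zhuang asked whether the same holds for all polarized endomorphisms \cite[Question~19]{KZ}. Luo, Oguiso and Zhang found two kinds of counterexamples on abelian surfaces. The first kind disappears after iteration \cite[Example~1.3]{LOZ}. In the second kind every iterate is compressible \cite[Example~5.5]{LOZ}. Since $\ed(f^s)$ is non-decreasing in $s$, the basic problem is to find its eventual value, and to explain when it is less than $\dim(X)$.

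Following \cite[Definition~6.5]{LOZ}, we say that $f$ satisfies the \emph{dynamical Manin--Mumford condition} if the preperiodic subvarieties are exactly the subvarieties in which preperiodic points are Zariski dense.

\begin{question}[{\cite[Question~6.8]{LOZ}}]\label{ques: DMM}
Does a polarized endomorphism of a projective variety have an incompressible iterate whenever it satisfies the dynamical Manin--Mumford condition?
\end{question}

The answer is yes for isogenies of abelian varieties \cite[Theorem~6.7]{LOZ}. Later work concerns Galois or generic maps. Luo and Zhang proved incompressibility for Galois endomorphisms and for the generic endomorphism of $\mathbf P^n$ \cite[Theorem~1.6 and Remark~1.8]{LZ}. Fang, Luo and Zhang treated Galois endomorphisms of smooth birationally ruled surfaces \cite[Theorems~1.1 and~1.3]{FLZ}. We settle Question~\ref{ques: DMM} in general.

\begin{theorem}\label{thm: DMM}
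Let $f$ be a polarized endomorphism of a projective variety. If $f$ satisfies the dynamical Manin--Mumford condition, then $f^s$ is incompressible for all large $s$.
\end{theorem}

Theorem~\ref{thm: DMM} follows from an exact formula, which needs no hypothesis on $f$. In this paper a \emph{torus} is a group $\Gm^r$.

\begin{definition}\label{defn: datum}
Let $f$ be a polarized endomorphism of a normal projective variety $X$. An \emph{abelian datum} $(\tX,\Gamma,A,\varphi)$ for $f$ consists of
\begin{enumerate}
\item a finite Galois cover $\tX\to X$ with group $\Gamma$, where $\tX$ is normal;
\item an abelian variety $A\subset\Aut(\tX)$ normalized by $\Gamma$;
\item an isogeny $\varphi$ of $A$, such that some iterate of $f$ lifts to an endomorphism $\tf$ of $\tX$ which commutes with $\Gamma$ and satisfies $\tf(a\cdot x)=\varphi(a)\cdot\tf(x)$.
\end{enumerate}
The datum is \emph{reduced} if $\tX\to X$ is quasi-\'etale and $\Gamma$ acts faithfully on $A$.

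Put $\Ker\varphi^\infty=\bigcup_s\Ker\varphi^s$. For a $\Gamma$-stable abelian subvariety $B\subset A$, let $\rho(B)$ be the least dimension of a torus with $\Gamma$-action which receives an equivariant homomorphism with finite kernel from $B\cap\Ker\varphi^\infty$. The \emph{defect} of the datum is
$$\max_B\,\bigl(\dim(B)-\rho(B)\bigr).$$
Finally, $\delta(f)$ is the largest defect of a reduced abelian datum for $f$.
\end{definition}

The choice $\tX=X$, $A=0$ shows that $\delta(f)\geq0$. The number $\rho(B)$ is computed by linear algebra in the Tate modules of $A$ at the primes dividing $q$; see Lemma~\ref{lem: data}(1). Here is our main result.

\begin{theorem}\label{thm: main}
Let $f$ be a polarized endomorphism of a normal projective variety $X$. Then
$$\ed(f^s)=\dim(X)-\delta(f)\qquad\text{for all large } s.$$
\end{theorem}

Thus actions of abelian varieties are the only source of compressibility that survives iteration. Recall that a variety is \emph{$Q$-abelian} if it has a finite quasi-\'etale cover by an abelian variety.

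\begin{corollary}\label{cor: main}
Let $f$ be a $q$-polarized endomorphism of a normal projective variety $X$. Then $\ed(f^s)\geq\frac12\dim(X)$ for all large $s$. Moreover, $f^s$ is incompressible for all large $s$ in each of the following cases.
\begin{enumerate}
\item The smooth locus of $X$ has finite \'etale fundamental group. This holds, for example, if $X$ is of Fano type.
\item $X$ is not $Q$-abelian, and either $X$ is a surface or $X$ has Picard number one.
\item At some smooth periodic point, of period $j$, at most one eigenvalue of $df^j$ (counted with multiplicity) has modulus $q^{j/2}$.
\end{enumerate}
\end{corollary}

The bound $\lceil\frac12\dim(X)\rceil$ is attained in every dimension. The defect can be positive on a rational surface with quotient singularities. It can also vanish for $f$ while being positive on the base of the maximal rationally connected (MRC) fibration. See Example~\ref{ex: main}.

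\medskip

We outline the proof. Koll\'ar and Zhuang \cite{KZ} study a compression through its MRC fibration, and \cite{LOZ} controls the fibers by the Jordan property \cite{PS16,Bir21}. We start from these two ideas. For a general $f$, however, the Galois closure of $f^s$ is an unknown variety, often of general type, and its rational images cannot be classified.

In Section~\ref{sec: optimal} we therefore choose compressions of $f^s$ that minimize first the dimension and then the dimension of the MRC quotient, and we let $s\to\infty$. We show that they can be chosen to dominate a single $f$-invariant fibration, on whose fibers only finitely many divisors ramify in the whole two-sided tower of Galois closures. For a rational function on $\mathbf P^1$, this finiteness corresponds to having a parabolic orbifold in the sense of Thurston.

In Section~\ref{sec: structure} we show that, after a finite cover, the fibers are birational to torus bundles over a constant abelian variety. This step builds on Nakayama and Zhang \cite{NZ}. Related toric structures were found in \cite{MYY} for log Calabi--Yau pairs and in \cite{JL} for Galois endomorphisms of smooth varieties. In Section~\ref{sec: proof} the center of the monodromy produces the abelian datum, and we prove matching lower and upper bounds.

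\section{Preliminary results}

From now on $X$ is normal and projective of dimension $n\geq1$, and $f^*H\sim qH$.

\subsection{Fields and fibrations}
Let $K=\C(X)$, fix an algebraic closure $\oK$, and put $\cG=\Gal(\oK/K)$. Extend $f^*\colon K\to K$ to an automorphism $\sigma$ of $\oK$, and put $K_a=\sigma^{-a}(K)$ for $a\in\Z$. For $a<b$, the extension $K_b/K_a$ is a copy of the one defined by $f^{b-a}$. Let $E_{a,b}$ be its Galois closure, and set
$$E_a=\bigcup_bE_{a,b},\qquad E=\bigcup_aE_a,\qquad G_t=\Gal(E_{0,t}/K),\qquad G=\Gal(E_0/K).$$
Then $E_{a+1}\subset E_a$, $\sigma(E)=E$, and $E$ is Galois over each $K_a$. The group $G_t$ embeds in an iterated wreath product of symmetric groups of degree $\deg(f)$. So only finitely many primes divide the orders of the $G_t$.

A \emph{fibration} of $K_a$ is an algebraically closed field $k$ with $\C\subset k\subset\oK$ which is stable under $\Gal(\oK/K_a)$. Such a $k$ is the algebraic closure of $k\cap K_a$. It corresponds to a rational map with irreducible general fibers, and $K_ak$ is the function field of the geometric generic fiber. The group $\Gal(\oK/K_ak)$ is normal in $\Gal(\oK/K_a)$, with quotient $\Gal(k/k\cap K_a)$.

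\begin{lemma}\label{lem: ed}
The number $\ed(f^s)$ is the least transcendence degree of a fibration $k$ of $K$ with $K_s\subset Kk$. For any such $k$, the group $G_s$ acts faithfully on $E_{0,s}\cap k$.
\end{lemma}

\begin{proof}
If $K_s/K$ is defined over a subfield of $K$, take for $k$ its algebraic closure. Conversely, $\Gal(Kk/K)=\Gal(k/k\cap K)$. So every finite extension $K'$ of $K$ inside $Kk$ is the base change of $(K'\cap k)/(K\cap k)$. Apply this to $K_s$ and to $E_{0,s}$.
\end{proof}

A prime divisor is \emph{$k$-horizontal} if it dominates the base of the fibration, and \emph{$k$-vertical} otherwise. In the first case any extension of its valuation to $\oK$ is trivial on $k$. Hence \emph{the inertia groups of a $k$-horizontal divisor act trivially on $k$}.

We call a function field \emph{non-uniruled} if its models are. The function field of the MRC quotient of a variety is non-uniruled \cite{GHS}, and it contains every non-uniruled subfield.

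\subsection{The Jordan property}
We need a version of the Jordan property that remembers the conjugation action.

\begin{lemma}\label{lem: Jordan}
For each $m$ there is a constant $J$ with the following property. Let a finite group $G'$ act faithfully on a variety $Y$ whose MRC fibration $Y\dashrightarrow Y^0$ has relative dimension $m$. Let $N'$ be the kernel of the action on $\C(Y^0)$. Then:
\begin{enumerate}
\item $N'$ has an abelian subgroup of index at most $J$ generated by $m$ elements.
\item There is a chain $1=N^0\subset N^1\subset\dots\subset N^{2m}=N'$ of normal subgroups of $G'$ as follows. For even $j$, we have $|N^j/N^{j-1}|\leq J$. For odd $j$, the group $N^j/N^{j-1}$ embeds equivariantly in a torus $T_j$ with $G'$-action. Moreover $\sum_j\dim(T_j)\leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $N'$ acts faithfully on the geometric generic fiber. So (1) is \cite[Theorems~1.8 and~1.10]{PS16} together with \cite{Bir21}; see \cite[Lemma~4.1]{LOZ}.

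For (2), run the $G'$-equivariant minimal model program over $Y^0$ \cite{BCHM,Pro21}, and repeat on the base of the resulting Mori fiber space. This factors $Y\dashrightarrow Y^0$ into at most $m$ equivariant rational maps $Y'\dashrightarrow Y''$ whose geometric generic fibers are terminal Fano varieties.

Consider one of them, with fiber $F$. The kernel of $G'$ on $Y''$, modulo the kernel on $Y'$, is a finite group $\Delta\subset\Aut(F)$. By \cite{Bir21}, $F$ lies in a bounded family. So for a bounded $a$, the group $\Aut(F)$ is a subgroup of $\GL(H^0(F,-aK_F))$, the dimension of this vector space is bounded, and the subgroup is cut out by equations of bounded degree. By Jordan's theorem, the $e$-th powers in $\Delta$, for a suitable bounded $e$, generate a characteristic abelian subgroup $C$ of bounded index.

Let $\Xi$ be the set of characters of $C$ in $H^0(F,-aK_F)$. The operators which are scalar on each isotypic component form a torus $\Gm^\Xi$. The subgroup $\Aut(F)\cap\Gm^\Xi$ contains $C$, and it has boundedly many components by B\'ezout's theorem. Its identity component $T$ acts faithfully on $F$, so $\dim(T)\leq\dim(F)$. The semilinear action of $G'$ on the generic fiber permutes $\Xi$ and preserves $T$. Thus $C\cap T$ has bounded index in $\Delta$ and embeds equivariantly in $T$. Doing this at each step gives the chain.
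\end{proof}

We say that closed subgroups of a profinite group \emph{converge} to a closed subgroup if, in every finite quotient, their images are eventually equal to its image. In the groups considered here, every sequence has a convergent subsequence.

\begin{lemma}\label{lem: limit}
Let $N$ be a closed normal subgroup of $G$. Suppose that for all large $t$ its image in $G_t$ satisfies (1) and (2) of Lemma~\ref{lem: Jordan}, with $G'=G_t$ and a fixed $m$.
\begin{enumerate}
\item $N$ has an open subgroup $N^\circ$, normal in $G$, which is a finite product of groups $N^\circ_p\cong\Z_p^{m_p}$. In particular, increasing chains of closed subgroups of $N$ stabilize.
\item Let $\Gamma$ be a finite quotient of $\cG$. There is a rational representation $U$ of $\Gamma$ with $\dim(U)\leq m$ such that, for every $p$, the direct sum of those composition factors of $N^\circ_p\otimes\Q$ on which $\cG$ acts through $\Gamma$ embeds in $U\otimes\Q_p$.
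\end{enumerate}
\end{lemma}

\begin{proof}
(1) By compactness, $N$ has an open abelian subgroup topologically generated by $m$ elements. Only finitely many primes occur in it. So a small enough characteristic open subgroup of $N$ has the stated form.

(2) Let $S^t_j\subset N^\circ$ be the preimage of the $j$-th member of the chain at level $t$, and let $T^t_j$ be the tori. Along a subsequence, $S^t_j$ converges to a $\cG$-stable subgroup $S_j$, and $0=S_0\subset\dots\subset S_{2m}=N^\circ$. Let $W=W_{j,p}$ be the $p$-part of $S_j/S_{j-1}$ modulo torsion.

Fix $e$. By the Artin--Rees lemma, $W/p^eW$ is a quotient of
$$(S_j+p^{e'}N^\circ)/(S_{j-1}+p^{e'}N^\circ)$$
for large $e'$. Hence it is a quotient of $S^t_j/S^t_{j-1}$ for large $t$. It follows that $W=0$ for even $j$. For odd $j$, the module $W/p^eW$ is a subquotient of $T^t_j[p^\infty]$ when $t$ is large. Finite subgroups of $\GL_m(\Z)$ have bounded order, so $\cG$ acts on $W$ through a finite group.

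Let $\Gamma_t$ be the image of $\cG$ in $\Gamma\times\prod\GL(W_{j,p})\times\prod\Aut(T^t_j)$. Its order divides an integer $c$ independent of $t$. Let $\pi$ be an irreducible $\Q_p$-representation of $\Gamma$, and let $\epsilon\in\Z_p[\Gamma_t]$ be $c$ times the central idempotent of $\pi$. The action of $\epsilon$ on $W$ does not depend on $t$.

For large $e$, the group $\epsilon(W/p^eW)$ needs $\operatorname{rank}(\epsilon W)$ generators. For large $t$ it is a subquotient of $\epsilon T^t_j[p^\infty]$. So $\operatorname{rank}(\epsilon W)$ is at most the dimension of the $\pi$-isotypic part of $H_1(T^t_j,\Q_p)$. Only finitely many triples $(j,p,\pi)$ matter, so one $t$ serves for all of them. Take for $U$ the largest subrepresentation of $\bigoplus_jH_1(T^t_j,\Q)$ on which $\cG$ acts through $\Gamma$.
\end{proof}

\subsection{Semilinear polarized maps}
On the geometric generic fiber of an invariant fibration, $f$ induces a map which is only semilinear over the ground field.

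\begin{definition}
Let $k$ be a field abstractly isomorphic to $\C$. A \emph{polarized pair} $(Z,g)$ over $k$ is a normal projective $k$-variety $Z$ with a finite surjective morphism of schemes $g\colon Z\to Z$, semilinear over an automorphism of $k$, such that $g^*H_Z\equiv qH_Z$ for some ample $H_Z$. If $k(Z)\subset\oK$ and $g$ is induced by $\sigma$, we call $Z$ a \emph{polarized model} of $k(Z)/k$.
\end{definition}

Field automorphisms preserve intersection numbers. So $\deg(g)=q^{\dim(Z)}$, and $g^*$ multiplies the $H_Z$-degree of a divisor by $q$. Parts (3) and (4) of the next lemma adapt results of \cite{NZ} (see also \cite[Proposition~1.6]{MZ18}) to this setting.

\begin{lemma}\label{lem: pairs}
Let $(Z,g)$ be a polarized pair over $k$.
\begin{enumerate}
\item $\bigcap_t(g^t)^*k(Z)=k$. In particular, if $Z$ is an abelian variety, then the kernels of the linear parts of the $g^t$ have Zariski dense union.
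\item Suppose that $Z$ is a polarized model of $L/k$. If $k\subset k'\subset\oK$ is algebraically closed and $\sigma(k')=k'$, then $Lk'/k'$ has a polarized model. If $L'/L$ is finite and $\sigma(L')\subset L'$, then the normalization of $Z$ in $L'$ is a polarized model of $L'/k$.
\item The MRC quotient of $Z$ has a $Q$-abelian model $P$ on which $g$ induces a polarized pair $(P,h)$.
\item For large $t$, the Galois closure of $h^t\colon P\to P$ is an abelian variety.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The polar divisor of a non-constant function in $(g^t)^*k(Z)$ has degree at least $q^t$. On an abelian variety, a function invariant under all the kernels lies in the intersection.

(2) Take the closure of the point $\Spec(Lk')\to Z\otimes_kk'$. It is mapped to itself by the finite map $g\otimes\sigma$, and its normalization is the required model. The second assertion is clear.

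(3) Let $P$ be the normalization of the closure, in the Chow variety of $Z$, of the family of closures of general MRC fibers. Let $d$ be the dimension of these fibers, and let $b=\dim(P)$, which we may assume is positive. The map $g$ sends a general fiber onto another one, with some degree $\mu$. Push-forward of cycles then gives a finite morphism $h\colon P\to P$.

The Chow polarization $\theta$ assigns to a curve in $P$ the $H_Z$-degree of the cycle swept out by its fibers. Hence $h^*\theta\equiv\lambda\theta$ with $\lambda=q^{d+1}/\mu$. On the graph of $Z\dashrightarrow P$ we have $\theta\cdot H_Z^{\dim(Z)-1}>0$, so the projection formula gives $\lambda=q$.

Let $\nu\colon P_1\to P$ be a resolution. Then $K_{P_1}$ is pseudo-effective \cite{BDPP}, so $K_P\cdot\theta^{b-1}\geq0$. The ramification divisor of $h$ has $\theta$-degree $(1-q)K_P\cdot\theta^{b-1}$. Therefore $h$ is quasi-\'etale and $K_{P_1}\cdot(\nu^*\theta)^{b-1}=0$. Since $\nu^*\theta$ is nef and big, the positive part of the divisorial Zariski decomposition of $K_{P_1}$ is numerically trivial. By abundance in numerical dimension zero \cite[V.4.9]{Nak04}, $K_{P_1}$ is $\Q$-linearly equivalent to an effective divisor, which must be $\nu$-exceptional. So $P$ has canonical singularities and $K_P\sim_\Q0$.

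This settles the case $b=1$. If $b\geq2$, the orbifold second Chern class is preserved by the quasi-\'etale map $h$. Hence $q^b\,\widehat c_2\cdot\theta^{b-2}=q^{b-2}\,\widehat c_2\cdot\theta^{b-2}$, and this number vanishes. By \cite[Theorem~1.2]{LT18}, $P$ is $Q$-abelian.

(4) Write $\pi\colon P'\to P=P'/\Delta$, where $P'$ is abelian, $\pi$ is quasi-\'etale, and $\Delta$ contains no nontrivial translation. A component of the normalized fiber product of $h\pi$ and $\pi$ is \'etale over both factors, by purity. Its deck group over the first factor consists of translations, and it acts faithfully on the second factor through $\Delta$. So this deck group is trivial, and $h$ lifts to $h'\colon P'\to P'$.

Let $C_t$ be the group of translations of $P'$ that preserve $(h')^t$. The cover $\pi(h')^t=h^t\pi$ is Galois with group $C_t\rtimes\Delta$, and the intermediate cover $h^t$ corresponds to $\Delta$. A normal subgroup contained in $\Delta$ centralizes $C_t$. By (1) it is trivial for large $t$.
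\end{proof}

\subsection{Abelian data}
Let $(\tX,\Gamma,A,\varphi)$ be an abelian datum, with $\tf$ a lift of $f^j$. Then $\varphi$ commutes with $\Gamma$. By the Nishi--Matsumura theorem \cite[Theorem~2]{Bri10}, there is an $A$-equivariant morphism from $\tX$ to a quotient of $A$ by a finite group. In particular, all stabilizers in $A$ are finite. The pull-back of $H$ by an orbit map $A\to\tX$ is ample, and its numerical class does not depend on the orbit. Hence $\varphi$ multiplies this class by $q^j$.

Write $V_p(B)=H_1(B,\Q_p)$ for an abelian variety $B$. For $p\mid q$ we have a $\Gamma$-stable decomposition
$$V_p(A)=V_p^+\oplus V_p^0,$$
where $\varphi$ is topologically nilpotent on $V_p^+$ and has unit eigenvalues on $V_p^0$.

\begin{lemma}\label{lem: data}
Let $B\subset A$ be a $\Gamma$-stable abelian subvariety.
\begin{enumerate}
\item $\rho(B)$ is the least dimension of a rational representation $U$ of $\Gamma$ such that $V_p(B)\cap V_p^+$ embeds in $U\otimes\Q_p$ for every $p\mid q$.
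\item If $B$ is $\varphi$-periodic, then $\dim(V_p(B)\cap V_p^+)\geq\dim(B)$ for every $p\mid q$, so $\rho(B)\geq\dim(B)$. For any $B$ we have $\dim(B)-\rho(B)\leq\frac12\dim(A)$.
\item The defect of any abelian datum, reduced or not, is at most $\delta(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $B\cap\Ker\varphi^\infty$ has a divisible subgroup of finite index. It is supported at the primes $p\mid q$, and its rational Tate modules are the $V_p(B)\cap V_p^+$. Clearing denominators turns embeddings of rational Tate modules into a homomorphism with finite kernel, and the converse is clear.

(2) If $B$ is periodic, an iterate of $\varphi$ multiplies a symplectic form on $V_p(B)$ by a power of $q$. So $V_p(B)\cap V_p^0$ is isotropic, which gives the first claim. In particular $\dim(V_p^+)\geq\dim(A)$. For any $B$ we deduce that $\rho(B)\geq\max\{0,\,2\dim(B)-\dim(A)\}$, and the second claim follows.

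(3) Let $\Gamma_0\subset\Gamma$ be the normal subgroup generated by the elements that fix a divisor of $\tX$ pointwise. At a general point of such a divisor, $\Lie(A)$ embeds equivariantly in the tangent space. So these elements act on $\Lie(A)$ trivially or as pseudo-reflections. A pseudo-reflection moves only one summand of an invariant direct sum. Hence every nontrivial irreducible representation of $\Gamma_0$ occurs at most once in $\Lie(A)$.

Write $B=B_1+B_2$, where $\Lie(B_1)=\Lie(B)^{\Gamma_0}$ and $\Lie(B_2)$ is its invariant complement. Then $\Lie(B_2)$ is a sum of isotypic components of $\Lie(A)$, so $\varphi(B_2)=B_2$. Splitting $U$ in the same way and using (1) and (2), we get $\rho(B)\geq\rho(B_1)+\dim(B_2)$. So the defect is attained by a subvariety of the identity component $A_1$ of $A^{\Gamma_0}$.

Let $\Gamma_1\supset\Gamma_0$ be the centralizer of $A_1$ in $\Gamma$. The cover $\tX/\Gamma_1\to X$ is quasi-\'etale. With the group $\Gamma/\Gamma_1$ and the image of $A_1$ in $\Aut(\tX/\Gamma_1)$, it forms a reduced datum. By (1), this datum has the same defect.
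\end{proof}

\section{Optimal compressions and an invariant fibration}\label{sec: optimal}

Let $r=\lim_s\ed(f^s)$. Let $\cD$ be the countable set of prime divisors of $X$ along which $E/K$ is ramified. Since $\sigma(E)=E$, we have $f(\cD)\subset\cD$.

\begin{proposition}\label{prop: fibration}
There are integers $r_0\leq r$ and $t_0$, fibrations $\kappa,l_1,l_2,\dots$ of $K$, and a closed normal subgroup $N\subset G$ with the following properties.
\begin{enumerate}
\item $\sigma(\kappa)=\kappa$, and only finitely many $D\in\cD$ are $\kappa$-horizontal.
\item Each $l_i$ contains $\kappa$ and has transcendence degree $r_0$ over $\C$, and $l_i\cap E_{0,t_0}$ is non-uniruled.
\item The images of $\Gal(\oK/Kl_i)$ in $G$ converge to $N$, and $N$ satisfies the hypothesis of Lemma~\ref{lem: limit} with $m=r-r_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Optimal compressions.}
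A \emph{compression of $[a,b]$} is a fibration $k$ of $K_a$, of transcendence degree $r$, with $K_b\subset K_ak$. Let $Y_{a,b}$ be a model of $E_{a,b}\cap k$. If $[a',b']\subset[a,b]$, then $k$ is also a compression of $[a',b']$, and there is a generically finite map $Y_{a,b}\dashrightarrow Y_{a',b'}$. So the MRC quotient of $Y_{a,b}$ dominates that of $Y_{a',b'}$.

For large $s$, let $r_0(s)$ be the least dimension of the MRC quotient of $Y_{0,s}$, over all compressions of $[0,s]$. This is non-decreasing in $s$. Choose $t_0$ and $r_0$ with $\ed(f^s)=r$ and $r_0(s)=r_0$ for all $s\geq t_0$.

Suppose that $b-a\geq t_0$ and that a compression of $[a,b]$ attains $r_0$. Let $l$ be the algebraic closure of the function field of the MRC quotient of $Y_{a,b}$. It is a fibration of $K_a$, and we call it \emph{admissible for $[a,b]$}. By minimality of $r_0$, the same $l$ is admissible for every subinterval of length at least $t_0$.

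Let $l$ be admissible for $[0,s]$ and let $t_0\leq t\leq s$. Then $l\cap E_{0,t}$ is the function field of the MRC quotient of $Y_{0,t}$. The image of $\Gal(\oK/Kl)$ in $G_t$ is the kernel of the action on this field. By Lemma~\ref{lem: ed}, Lemma~\ref{lem: Jordan} applies to this image with $m=r-r_0$.

An \emph{admissible sequence} is a sequence of fibrations $l_i$, admissible for $[0,s_i]$ with $s_i\to\infty$, such that the images of $\Gal(\oK/Kl_i)$ in $G$ converge. Such sequences exist, and their limits $N$ satisfy (3). Moreover:
\begin{equation}\label{eq: inertia}
\parbox{0.85\textwidth}{if a prime divisor on a model of $K_a$, $a\geq0$, is $l_i$-horizontal for infinitely many $i$, then its inertia groups in $\Gal(E_0/K_a)$ lie in $N$.}
\end{equation}

\medskip\noindent
\textbf{Step 2.} \emph{There is an admissible sequence for which every $D\in\cD$ that is unramified in $E_0/K$ is $l_i$-vertical for large $i$.}

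Start with any admissible sequence, with limit $N$. The closed subgroups $N\cap\Gal(E_0/E_a)$ increase with $a\geq0$. By Lemma~\ref{lem: limit}(1), they are constant for $a\geq a_0$.

Let $D$ be ramified in $E_{-j}/K$ but not in $E_0/K$, and let $a\geq a_0+j$. Transport $D$ by $\sigma^{-a}$ to a divisor $D_a$ of $K_a$. An inertia group of $D_a$ in $\Gal(E_0/K_a)$ acts trivially on $E_a$ but not on $E_{a-j}$. So it is not contained in $N$. By \eqref{eq: inertia}, $D_a$ is $l_i$-vertical for large $i$. In other words, $D$ is $\sigma^a(l_i)$-vertical for large $i$.

The fibration $\sigma^a(l_i)$ is admissible for $[0,s_i-a]$ when $s_i-a\geq t_0$. As $\cD$ is countable, we may take a subsequence of $(\sigma^a(l_{i(a)}))_a$, where $i(a)$ grows fast enough. We rename this sequence $(l_i)$ and its limit $N$.

\medskip\noindent
\textbf{Step 3.} \emph{Only finitely many prime divisors of $X$ have a nontrivial inertia group in $G$ that is contained in $N$.}

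Let $\Omega$ be the profinite set of $K$-embeddings $\bigcup_tK_t\to\oK$. The group $G$ acts on it faithfully and transitively. Let $\mu$ be the invariant probability measure. For $\gamma\in G$, let $\mu(\gamma)$ be the measure of the open set of points moved by $\gamma$. This function is lower semicontinuous, and it is positive for $\gamma\neq1$.

We claim that $\mu(\gamma)$ is bounded away from zero on $N\setminus\{1\}$. Otherwise there are $\gamma_j\in N\setminus\{1\}$ with $\mu(\gamma_j)\to0$. By compactness and semicontinuity, $\gamma_j\to1$. Passing to a primary component does not increase $\mu$, so we may assume that $\gamma_j\in N^\circ_p$ for a fixed $p$. In additive notation write $\gamma_j=p^{e_j}\eta_j$ with $\eta_j\notin pN^\circ_p$, and assume that $\eta_j\to\eta\neq0$.

The stabilizers $N_\omega\subset N^\circ_p$ of the points $\omega\in\Omega$ are conjugate under $G$. So a single power $p^c$ kills the torsion of all the groups $N^\circ_p/N_\omega$. Thus every point fixed by $\gamma_j$ is fixed by $p^c\eta_j$. We get $\liminf\mu(\gamma_j)\geq\mu(p^c\eta)>0$, which proves the claim.

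Now let $R_t$ be the ramification divisor of $f^t$. The ramification formula gives
$$(f^t)_*R_t\cdot H^{n-1}=q^{t(n-1)}(1-q^t)\,K_X\cdot H^{n-1}\leq q^{tn}\,|K_X\cdot H^{n-1}|.$$
Let $\gamma_D$ topologically generate an inertia group of $D$ in $G$. The coefficient of $D$ in $(f^t)_*R_t$ is $q^{tn}$ minus the number of cycles of $\gamma_D$ on the sheets of $f^t$. This is at least half the number of sheets moved by $\gamma_D$. Letting $t\to\infty$, we obtain
$$\sum_D\mu(\gamma_D)\,(D\cdot H^{n-1})\leq2\,|K_X\cdot H^{n-1}|.$$
Together with the claim, this proves Step 3.

\medskip\noindent
\textbf{Step 4.} \emph{For each large $i$, only finitely many $D\in\cD$ are $l_i$-horizontal.}

By Steps 2 and 3 and \eqref{eq: inertia}, there is a finite set $\cD_0$ such that each $D\in\cD\setminus\cD_0$ is $l_i$-vertical for $i\geq i(D)$. We must remove the dependence on $D$. If $r_0=n$, no divisor is horizontal, so assume that $r_0<n$.

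Let $V$ be a smooth projective model of $E_{0,t_0}$ with a morphism to $X$, and let $H_V$ be ample on $V$. The rational map on $V$ defined by $l_i$ has non-uniruled base. The images in the base of the exceptional divisors of its graph are uniruled, so they do not dominate. Hence the map is a proper morphism over an open subset of the base; compare the first proof of \cite[Proposition~4]{KZ}.

Let $\Phi_i$ be a general fiber, and put $c_i=\Phi_i\cdot H_V^{n-r_0-1}\in N_1(V)_\Q$. A prime divisor $D'$ of $V$ is $l_i$-vertical if and only if it misses a general $\Phi_i$, that is, if and only if $D'\cdot c_i=0$. The linear spans of the sets $\{c_i\mid i\geq j\}$ decrease with $j$, so they are constant for $j\geq j_0$. Therefore a divisor that is $l_i$-vertical for all large $i$ is $l_i$-vertical for all $i\geq j_0$. We discard the $l_i$ with $i<j_0$.

\medskip\noindent
\textbf{Step 5.} \emph{The fibration $\kappa$.}

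Call a fibration $l$ of $K$ \emph{good} if only finitely many $D\in\cD$ are $l$-horizontal. Let $\mathcal E$ be the $K$-vector space of rational vector fields on $X$ that are tangent to all but finitely many $D\in\cD$. Let $\kappa$ be the algebraic closure of the field of first integrals of $\mathcal E$. If $l$ is good, then all vector fields tangent to its fibers lie in $\mathcal E$, so $\kappa\subset l$.

The fibration $\kappa$ is itself good. Indeed, a basis of $\mathcal E$ gives finitely many vector fields on the geometric generic fiber of $\kappa$, with no common non-constant first integral. By the Jouanolou-type theorem \cite[Theorem~6.1]{BLLM}, such vector fields have only finitely many common invariant prime divisors.

So $\kappa$ is the smallest good fibration, and $\kappa\subset l_i$ by Step 4. A divisor $D$ is $\sigma(\kappa)$-horizontal if and only if $f(D)$ is $\kappa$-horizontal. Since $f$ is finite and $f(\cD)\subset\cD$, the fibration $\sigma(\kappa)$ is good. Hence $\kappa\subset\sigma(\kappa)$, and equality holds by comparing transcendence degrees.
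\end{proof}

\section{Structure of the invariant fibration}\label{sec: structure}

We keep the objects of Proposition~\ref{prop: fibration}. They, as well as $E_0$, $E$, $G$ and $r$, stay fixed when we replace $f$ by an iterate below.

\begin{proposition}\label{prop: structure}
After replacing $f$ by an iterate, there exist a finite Galois extension $\tK/K$ with group $\Gamma$, a torus $T$ and an abelian variety $\cA$ over $\C$, an $\cA$-torsor $P$ over $\kappa$, and a $T$-torsor $\cP\to P$ with function field $\tK\kappa$, such that the following hold.
\begin{enumerate}
\item $\tK=K\cdot\sigma(\tK)$, and $\sigma$ commutes with $\Gamma$ on $\tK$.
\item $\cG$ acts semilinearly on $\cP\to P$. It normalizes $T$ and $\cA$ and acts on them through $\Gamma$.
\item $\sigma$ induces a finite \'etale semilinear map $g\colon\cP\to\cP$. It is equivariant for the $q$-th power map of $T$. It covers a self-map of $P$ whose linear part is a $q$-polarized isogeny $\varphi$ of $\cA$.
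\item Each $l_i$ is the algebraic closure of $\kappa(P/B_i)$, for a $\Gamma$-stable abelian subvariety $B_i\subset\cA$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Covers to which $\sigma$ lifts.}
Let $\Psi$ be the polarized model of $K\kappa/\kappa$ given by Lemma~\ref{lem: pairs}(2). All but finitely many of its prime divisors come from $\kappa$-horizontal divisors of $X$. So $E\kappa/K\kappa$ is ramified along only finitely many prime divisors of $\Psi$.

Let $M$ be the maximal extension of $E\kappa$ that is unramified at all valuations lying over prime divisors of $\Psi$. This set of valuations is preserved by $\cG$. It is also preserved by $\sigma$, because the self-map of $\Psi$ is finite. Hence $M/K$ is Galois and $\sigma(M)=M$. By purity, $\Gal(M/K\kappa)$ is a quotient of the fundamental group of a smooth variety over $\kappa$. So it is topologically finitely generated.

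Let $\cC$ be the set of fields $L\subset M$ that are finite over $K\kappa$, Galois over $K$, and satisfy $\sigma(L)\subset L$. It is closed under composita. For each $j$, the compositum of the finitely many subextensions of $M/K\kappa$ of degree at most $j$ lies in $\cC$. So $M$ is the union of the members of $\cC$. Each $L\in\cC$ has a polarized model $\Psi_L$ over $\kappa$. Let $P=P_L$ be the model of its MRC quotient given by Lemma~\ref{lem: pairs}(3).

The dimension of $P_L$ is non-decreasing in $L$. So for all large $L$, the algebraic closure $\ell$ of $\kappa(P_L)$ is independent of $L$. It is stable under $\cG$, and $\sigma(\ell)=\ell$. We claim that all large $L\in\cC$ have the following properties.
\begin{enumerate}
\item[(a)] $P$ is an abelian variety, up to the choice of an origin.
\item[(b)] $\Gal(M\ell/L\ell)$ is abelian.
\item[(c)] Each $l_i\cap L$ is the function field of the quotient of $P$ by an abelian subvariety.
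\end{enumerate}

For (a), note that $M\cap\ell$ is Galois over $\kappa(P)$ and contains every $\sigma^{-t}(\kappa(P))$. By Lemma~\ref{lem: pairs}(4), it contains the function field of an abelian variety of dimension $\dim(P)$. Once $L$ contains this field, the $Q$-abelian variety $P=P'/\Delta$ has a generically finite map to an abelian variety. This forces $\Delta$ to consist of translations.

For (b), all large finite quotients $\Gal(L'\ell/L\ell)$, with $L'\in\cC$, act faithfully on rationally connected $\ell$-varieties of one fixed dimension. By Lemma~\ref{lem: Jordan}(1) and compactness, $\Gal(M\ell/L\ell)$ has an open abelian subgroup. It remains to enlarge $L$.

For (c), take $L\supset E_{0,t_0}$. By Proposition~\ref{prop: fibration}(2), $l_i\cap L$ is non-uniruled over $\kappa$. So it lies in $\kappa(P)$, and it is algebraically closed there. A non-uniruled image of an abelian variety under a rational map with connected fibers is birational to a quotient by an abelian subvariety \cite[Proposition~4]{KZ}. This proves the claim, and we fix such an $L$.

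\medskip\noindent
\textbf{Step 2.} \emph{The torus.}
Let $\Theta$ be a polarized model of $L\ell/\ell$. Its resolutions are rationally connected. Since $\sigma^{-t}(L\ell)\subset M\ell$, property (b) shows that $L\ell/\sigma^t(L\ell)$ is an abelian extension. Its group $C_t$ increases with $t$. It acts biregularly on $\Theta$ and preserves the numerical class of the polarization. So the Zariski closure $T$ of $\bigcup_tC_t$ in $\Aut(\Theta)$ is a commutative algebraic group.

By Lemma~\ref{lem: pairs}(1), $T$ has no non-constant invariant rational function. So it has a dense orbit, on which it acts freely. Hence $T$ is connected and birational to $\Theta$, and therefore linear. Its torsion is dense, so it is a torus and $\Theta$ is toric. We also write $T$ for the complex torus with the same character group $X^*(T)$.

An element of $L\ell$ is a $T$-eigenfunction if and only if it is an eigenfunction of every $C_t$. For $\gamma\in\cG$ put $\gamma'=\sigma^{-1}\gamma\sigma$, which again lies in $\cG$. It follows that $\cG$ stabilizes each $\sigma^t(L\ell)$ and normalizes $C_t$. Also, $C_{t+1}$ acts on $\sigma(L\ell)$ through $\sigma C_t\sigma^{-1}$. So both $\cG$ and $\sigma$ send eigenfunctions to eigenfunctions. Thus $\cG$ acts on $X^*(T)$ through a finite group, and $\sigma$ acts on it injectively.

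Let $\Sigma$ be the polytope of the polarization of $\Theta$. Then $\sigma(\Sigma)$ is a translate of $q\Sigma$. So $q^{-1}\sigma$ has finite order on $X^*(T)_\Q$. After iteration, $\sigma$ acts on $X^*(T)$ as multiplication by $q$.

\medskip\noindent
\textbf{Step 3.} \emph{The abelian variety is constant.}
Let $B$ be an abelian variety over $\oK$. Choose a finite normal cover $X'\to X$ over which $B$ is defined and has semistable reduction in codimension one. Define $\operatorname{ht}(B)$ to be the $H$-degree of the Hodge line bundle on $X'$, divided by $\deg(X'/X)$. This is the geometric Faltings height. It is an isogeny invariant, and it vanishes only when $B$ is defined over $\C$; restrict to general complete intersection curves and see \cite[Chapter~XI]{MB85}.

Conjugation by $\sigma$ is pull-back by $f$, so it multiplies $\operatorname{ht}$ by $q$. The self-map of $P$ gives an isogeny between $\Aut^0(P)$ and its $\sigma$-conjugate. Hence the height of $\Aut^0(P)$ is zero, and $\Aut^0(P)=\cA\otimes\kappa$ for a complex abelian variety $\cA$.

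Endomorphisms and abelian subvarieties of $\cA\otimes\kappa$ are defined over $\C$. So taking linear parts gives an action of $\cG$ on $\cA$ through a finite group, and a $q$-polarized isogeny $\varphi$ induced by $\sigma$. By (c), each $l_i$ corresponds to a $\cG$-stable abelian subvariety $B_i\subset\cA$.

\medskip\noindent
\textbf{Step 4.} \emph{The field $\tK$.}
Let $\Gamma$ be the image of $\cG$ in $\Aut(\cA)\times\Aut(X^*(T))$, and let $\tK$ be the fixed field of the kernel. Since $\gamma\sigma=\sigma\gamma'$, an element $\gamma$ lies in this kernel if and only if $\gamma'$ does. This means that $\tK=K\cdot\sigma(\tK)$, and that $\gamma\mapsto\gamma'$ induces an automorphism of $\Gamma$. After iteration this automorphism is trivial, which gives (1).

We check that $\tK\subset M\cap L\ell$. An element of $\cG$ that fixes $L$ acts trivially on $\cA$. One that fixes $L\ell$ also acts trivially on $X^*(T)$. Suppose that $\gamma$ fixes $M$. For $c\in C_t$ we have $c(L)\subset M$, since $M$ is Galois over $\sigma^t(K)$. So $\gamma$ commutes with $c$ on $L$ and on $\ell$. Hence $\gamma$ too acts trivially on $X^*(T)$.

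We may therefore replace $L$ by $L\tK\in\cC$. This does not change $L\ell$ or $T$. It changes $\cA$ by an isogeny, so it does not change $\tK$. Now $\Gal(L\ell/L)$ acts trivially on $X^*(T)$. By Hilbert's Theorem 90, $L$ contains eigenfunctions of every weight, and they generate $L$ over $\kappa(P)$.

\medskip\noindent
\textbf{Step 5.} \emph{The torsor.}
Let $\Psi'$ be the normalized graph of $\Psi_L\dashrightarrow P$. Then $\sigma$ induces a finite self-map $g'$ of $\Psi'$, which covers the \'etale self-map $h$ of $P$. The map $g'$ is open and closed, and the fibers of $\Psi'\to P$ are connected. So $g'$ maps fibers onto fibers.

Call a prime divisor $w\subset P$ \emph{bad} if the fiber of $\Psi'$ over its generic point is reducible or generically non-reduced. There are finitely many bad divisors. If $w$ is bad, then so is every component of $h^{-1}(w)$, because $h$ is \'etale and $g'$ is surjective on fibers. So the union $W$ of the bad divisors contains $h^{-1}(W)$. But $h^{-1}(W)$ is reduced and has degree $q\deg(W)$. Hence $W$ is empty.

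Thus a unique prime divisor $\widetilde w\subset\Psi'$ lies over each $w$, and it has multiplicity one. For $\chi\in X^*(T)$, let $\cL_\chi$ be the sheaf on $P$ whose sections on an open set are the $\chi$-eigenfunctions in $L$ that are regular along $\widetilde w$ for all $w$ meeting that set. It is invertible, and $\cL_\chi\otimes\cL_{\chi'}=\cL_{\chi+\chi'}$. So
$$\cP=\Spec_P\bigoplus_\chi\cL_\chi$$
is a $T$-torsor over $P$ with function field $L$, and $\cG$ acts on it. As all multiplicities are one and $h$ is \'etale, $g'$ is unramified along each $\widetilde w$. So $\sigma$ gives isomorphisms $h^*\cL_\chi\cong\cL_{q\chi}$. These define a finite \'etale self-map $g$ of $\cP$.

Finally, the finite group $F=\Gal(L/\tK\kappa)$ commutes with $T$ and acts on $P$ by translations. An element acting trivially on $P$ is given by a morphism $P\to T$, so it lies in $T$. Hence $F$ acts freely on $\cP$, and $\cP/F\to P/F$ is a torsor under $T/(F\cap T)$. We replace $\cP$, $P$, $T$ and $\cA$ by their quotients. The actions of $\cG$ and $\sigma$ descend, and (2), (3) and (4) hold.
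\end{proof}

\section{Essential dimensions of large iterates}\label{sec: proof}

\subsection{The abelian datum}
We use the notation of Proposition~\ref{prop: structure}. Let $\tX$ be the normalization of $X$ in $\tK$, and let $\tf$ be the lift of $f$ induced by $\sigma$. Put $L=\tK\kappa$. Let $\Lur\subset\oK$ be the maximal extension of $L$ that is \'etale over $\cP$, and let $\Pi=\Gal(\Lur/L)$. With $\pi_1$ denoting the \'etale fundamental group, we have a central extension
$$1\to\pi_1(T)\to\Pi\to\pi_1(\cA)\to1.$$
By Proposition~\ref{prop: structure}(2) and (3), $\Lur/K$ is Galois and $\sigma(\Lur)=\Lur$. In particular $E_0\subset\Lur$. The endomorphism $g_*\colon z\mapsto\sigma^{-1}z\sigma$ of $\Pi$ induces $q$ on $\pi_1(T)$ and $\varphi$ on $\pi_1(\cA)$.

The group $\Gal(\Lur/\tK)$ acts trivially on both ends of the extension. So commutators define a bilinear pairing
$$c\colon\Gal(\Lur/\tK)\times\pi_1(\cA)\to\pi_1(T).$$

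\begin{lemma}\label{lem: radical}
The right kernel of $c$ is $\pi_1(A)$, for an abelian subvariety $A\subset\cA$ stable under $\Gamma$ and $\varphi$. Up to an isogeny of $A$ compatible with $\Gamma$ and $\varphi$, the quadruple $(\tX,\Gamma,A,\varphi)$ is an abelian datum.
\end{lemma}

\begin{proof}
The semilinear action of $\Gal(L/\tK)$ on $\cP\to P$ commutes with $T$ and $\cA$. By descent and spreading out, $\tK$ has a smooth model $X^\circ$ with maps $X^\circ\to Y^\circ\to Q^\circ$. Here the first map is a principal $T$-bundle, the second is a principal $\cA$-bundle, and $\cP\to P$ is the geometric generic fiber over $Q^\circ$.

Conjugation on $\Pi$ is the completion of the action of loops in $X^\circ$ on the fundamental group of the fiber. Let $\gamma$ be such a loop, with image $\bar\gamma$ in $Y^\circ$, and let $\lambda$ be a loop in $\cA$. Then $c(\gamma,\lambda)$ is, up to sign, the Chern class of $X^\circ\to Y^\circ$ evaluated on the $2$-cycle $(x,y)\mapsto\lambda(x)\cdot\bar\gamma(y)$. So $c$ is given by the map
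$$H_1(\cA,\Z)\to H^1\bigl(Y^\circ,H_1(T,\Z)\bigr)$$
obtained by pulling the Chern class back along the action $\cA\times Y^\circ\to Y^\circ$ and taking a K\"unneth component. This is a morphism of mixed Hodge structures. Its kernel is therefore $H_1(A,\Z)$ for an abelian subvariety $A$.

The right kernel of $c$ is clearly $\cG$-stable. We have $c(\sigma^{-1}\gamma\sigma,\varphi\lambda)=q\,c(\gamma,\lambda)$, and the elements $\sigma^{-1}\gamma\sigma$ form a subgroup of finite index. Since $\pi_1(T)$ is torsion free, $\varphi(A)=A$.

We now make $A$ act on $\tX$. Let $\cZ\subset\Pi$ be the preimage of $\pi_1(A)$. It is central in $\Gal(\Lur/\tK)$ and normal in $\Gal(\Lur/K)$, and $g_*\cZ\subset\cZ$. So the abelian groups $\sigma^t\cZ\sigma^{-t}$ increase with $t$. The $t$-th one is central in $\Gal(\Lur/\sigma^t\tK)$. Hence it preserves $\tK$, and it acts on $\tX$ by deck transformations of $\tf^t$. These deck transformations preserve the numerical class of $H$. They include $T[q^t]$, and on $Y^\circ$ they induce the translations by $A\cap\Ker\varphi^t$.

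Let $S\subset\Aut(\tX)$ be the Zariski closure of all of them. It is a commutative algebraic group normalized by $\Gamma$. For each deck transformation $z$ as above there is a unique $z'$ of the same kind with $\tf z=z'\tf$. Taking the closure of the graph of $z\mapsto z'$, we get an endomorphism $\varphi_S$ of $S$ with $\tf z=\varphi_S(z)\tf$ for all $z\in S$.

In the same way we get a homomorphism $S\to\cA$ for which $\tX\dashrightarrow Y^\circ$ is equivariant. Its image is $A$, by Lemma~\ref{lem: pairs}(1). Its kernel $S_1$ acts on the generic fiber of $X^\circ\to Y^\circ$ and commutes with $T$. So it acts through a homomorphism to $T$ defined over $\C(Y^\circ)$. Homomorphisms to a torus do not vary in families, so $S_1\subset T$.

The endomorphism $\varphi_S-q$ of $S$ therefore kills $S_1$, and it induces a homomorphism $A\to S$. This homomorphism commutes with $\Gamma$, and it intertwines $\varphi$ and $\varphi_S$. Its composite with $S\to A$ is $\varphi-q$. This is an isogeny, because the eigenvalues of $\varphi$ have modulus $\sqrt q$. The image of $A$ in $S$ gives the required datum.
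\end{proof}

As before, write $V_p(A)=V_p^+\oplus V_p^0$ for $p\mid q$. We stress that $V_p^0$ refers to $A$, and not to the larger variety $\cA$.

\begin{lemma}\label{lem: kernel}
Let $\cK$ be the kernel of $\Pi\to G$, and let $p\mid q$. Then $\cK\cap\pi_1(T)$ has trivial $p$-part, and the image of $\cK$ in $V_p(\cA)$ lies in $V_p^0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop: structure}(1), $\sigma^{-t}(L)=K_tL$. So $\cK\subset g_*^t\Pi$ for all $t$. Since $g_*^t\Pi\cap\pi_1(T)=q^t\pi_1(T)$, the first assertion follows.

Let $\lambda\in\pi_1(\cA)$ be the image of an element of $\cK$. As $\cK$ is normal in $\Gal(\Lur/K)$, we have $c(\gamma,\lambda)\in\cK\cap\pi_1(T)$ for all $\gamma$. So the $p$-component $\lambda_p$ lies in the right kernel of $c$, and hence in $V_p(A)$. It also lies in $\varphi^t\pi_1(\cA)$ for all $t$. Thus $\lambda_p\in V_p^0$.
\end{proof}

\subsection{The lower bound}

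\begin{proposition}\label{prop: lower}
We have $r\geq n-\delta(f)$.
\end{proposition}

\begin{proof}
Let $R$ be the commutant of the semisimple algebra $\End_\Gamma(\cA)\otimes\Q$ in $\End(H_1(\cA,\Q))$. Then $R$ is semisimple and contains the image of $\Gamma$. The $R$-submodules of $H_1(\cA,\Q)$ are exactly the spaces $H_1(B,\Q)$ for $\Gamma$-stable abelian subvarieties $B$. Since $\varphi\in\End_\Gamma(\cA)$, the spaces $V_p^+$ and $V_p^0$ are modules over $R_p=R\otimes\Q_p$.

For modules $W,W'$ over a semisimple algebra, let $W\ominus W'$ be the module in which each simple module has multiplicity $\max\{0,a-a'\}$, where $a$ and $a'$ are its multiplicities in $W$ and $W'$. This is the isomorphism class of the kernel of a general homomorphism $W\to W'$.

Pass to a subsequence for which all $H_1(B_i,\Q)$ are isomorphic to one $R$-module $W$, and for which the subgroups $\pi_1(B_i)$ converge to some $\Lambda\subset\pi_1(\cA)$. The $p$-part of $\Lambda$ spans an $R_p$-submodule $\Lambda_p\subset V_p(\cA)$ isomorphic to $W\otimes\Q_p$. By Proposition~\ref{prop: structure}(4),
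\begin{equation}\label{eq: r0}
r_0=n-\dim(T)-\tfrac12\dim(W).
\end{equation}

The fibers of $\cP\to P/B_i$ are $T$-torsors over translates of $B_i$. So the image of $\Gal(\oK/Ll_i)$ in $\Pi$ is the preimage of $\pi_1(B_i)$. In the limit, $N$ contains the image in $G$ of the preimage of $\Lambda$. By Lemma~\ref{lem: kernel}, for $p\mid q$ the composition factors of $N^\circ_p\otimes\Q$ include those of
$$H_1(T,\Q_p)\oplus\Lambda_p/(\Lambda_p\cap V_p^0).$$

Write $W=W'\oplus W''$ with $W''\cong W\ominus H_1(A,\Q)$. Then $W'$ embeds in $H_1(A,\Q)$. Since $V_p^0\subset V_p(A)$, comparing multiplicities shows that $\Lambda_p/(\Lambda_p\cap V_p^0)$ contains
$$(W\otimes\Q_p)\ominus V_p^0\;\cong\;(W''\otimes\Q_p)\oplus\bigl((W'\otimes\Q_p)\ominus V_p^0\bigr).$$

Choose a general $\iota\in\Hom_R(W',H_1(A,\Q))$. It is injective, and its image is $H_1(B,\Q)$ for a $\Gamma$-stable abelian subvariety $B\subset A$. This space of homomorphisms is Zariski dense in its extension to $\Q_p$. So for each of the finitely many $p\mid q$, the induced map $W'\otimes\Q_p\to V_p(A)/V_p^+\cong V_p^0$ has the largest possible rank. Hence
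$$V_p(B)\cap V_p^+\cong(W'\otimes\Q_p)\ominus V_p^0.$$

Let $U$ be the representation of $\Gamma$ given by Lemma~\ref{lem: limit}(2), so that $\dim(U)\leq r-r_0$. We have shown that for every $p\mid q$, the space $U\otimes\Q_p$ contains
$$\bigl((H_1(T,\Q)\oplus W'')\otimes\Q_p\bigr)\oplus\bigl(V_p(B)\cap V_p^+\bigr).$$
The first summand is defined over $\Q$. So $U\cong H_1(T,\Q)\oplus W''\oplus U'$, where $U'\otimes\Q_p$ contains $V_p(B)\cap V_p^+$ for every $p\mid q$. By Lemma~\ref{lem: data}(1),
$$r-r_0\geq\dim(T)+\dim(W'')+\rho(B).$$
Adding \eqref{eq: r0} and using $\dim(W)=2\dim(B)+\dim(W'')$, we get
$$r\geq n-\bigl(\dim(B)-\rho(B)\bigr).$$
The proposition now follows from Lemma~\ref{lem: radical} and Lemma~\ref{lem: data}(3).
\end{proof}

\subsection{The upper bound: Proof of Theorem~\ref{thm: main}}
The next argument is an equivariant form of the construction in the proof of \cite[Corollary~3]{KZ}. It is independent of Sections~\ref{sec: optimal} and~\ref{sec: structure}.

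\begin{proposition}\label{prop: upper}
Let $(\tX,\Gamma,A,\varphi)$ be a reduced abelian datum, and let $B\subset A$ be a $\Gamma$-stable abelian subvariety. Then $\ed(f^s)\leq n-\dim(B)+\rho(B)$ for all $s$.
\end{proposition}

\begin{proof}
Since $\ed(f^s)$ is non-decreasing, we may assume that $\tf$ lifts $f$ itself, and we need only treat arbitrarily large $s$. Put $\tK=\C(\tX)$, and choose $\sigma$ extending $\tf^*$. Fix a torus $T_0$ with $\Gamma$-action, of dimension $\rho(B)$, and an equivariant homomorphism $\beta\colon B\cap\Ker\varphi^\infty\to T_0$ with finite kernel. We write $T_0$ additively. By the Nishi--Matsumura theorem, there are an integer $e\geq1$ and a morphism $\alpha\colon\tX\to A$ with $\alpha(a\cdot x)=\alpha(x)+ea$.

Fix $s$, and put $B_s=\varphi^s(B)$. Let $l$ be the algebraic closure of $\tK^{B_s}$. It is a fibration of $K$ of transcendence degree $n-\dim(B)$. The field $\tK l$ is the function field of a geometric generic $B_s$-orbit, which is free. The preimage of this orbit under $\tf^s$ is a union of free $B$-orbits, each mapping to it by $\varphi^s\colon B\to B_s$. So $\Gal(\oK/\tK l)$ acts on the sheets of $\tf^s$ by translations, through the $\cG$-equivariant surjection
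$$\psi\colon\Gal(\oK/\tK l)\to\pi_1(B_s)\to B\cap\Ker\varphi^s.$$

Since $\pi_1(B_s)$ is a direct summand of $\pi_1(A)$, the map $\pi_1(B_s)\to T_0$ given by $\beta$ extends to $\pi_1(A)$. Composing with $\alpha_*$, we get a continuous homomorphism $\Gal(\oK/\tK)\to T_0(\C)_{\mathrm{tor}}$ that extends $e\beta\psi$. Its corestriction is a cocycle of $\cG$ with values in $T_0(\C)_{\mathrm{tor}}$ that extends $|\Gamma|e\beta\psi$.

Let $\cG$ act on $T_0(\oK)$ through both $\Gamma$ and $\oK$. By Hilbert's Theorem 90, $H^1(\cG,T_0(\oK))$ is killed by $|\Gamma|$. So there is $u\in T_0(\oK)$ such that
$$\gamma u-u\in T_0(\C)\ \text{ for }\gamma\in\cG,\qquad\gamma u-u=|\Gamma|^2e\,\beta\psi(\gamma)\ \text{ for }\gamma\in\Gal(\oK/\tK l).$$
Let $k$ be the algebraic closure of the field generated over $l$ by the coordinates of $u$. The first relation shows that $k$ is a fibration of $K$. Its transcendence degree is at most $n-\dim(B)+\rho(B)$.

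The kernel of $|\Gamma|^2e\beta$ is finite, so it lies in $\Ker\varphi^{s_0}$ for some $s_0$ independent of $s$. The second relation gives
\begin{equation}\label{eq: small}
\psi\bigl(\Gal(\oK/\tK k)\bigr)\subset\Ker\varphi^{s_0}.
\end{equation}
Hence $\Gal(\oK/\tK k)$ acts trivially on the sheets of $\tf^{s-s_0}$. In particular $K_{s-s_0}\subset\tK k$. By Lemma~\ref{lem: ed}, it remains to prove that $\tK\subset Kk$ for large $s$.

Let $\gamma\in\Gal(\oK/Kk)$. Its image in $\Gamma$ preserves every general $B_s$-orbit, so $A_\gamma=(\gamma-1)A$ lies in $B_s$. Since $\varphi(A_\gamma)=A_\gamma$, we get $A_\gamma\subset B$. The commutator of $\gamma$ with any element of $\Gal(\oK/\tK l)$ lies in $\Gal(\oK/\tK k)$. So \eqref{eq: small} gives
$$(\gamma-1)(A_\gamma\cap\Ker\varphi^s)\subset\Ker\varphi^{s_0}.$$
But $\gamma-1$ is an isogeny of $A_\gamma$, and $A_\gamma\cap\Ker\varphi^s$ has order $q^{s\dim(A_\gamma)}$. For large $s$ this forces $A_\gamma=0$. As $\Gamma$ acts faithfully on $A$, the element $\gamma$ fixes $\tK$.
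\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
We have $\ed(f^s)=r$ for all large $s$. Propositions~\ref{prop: lower} and~\ref{prop: upper} give $r=n-\delta(f)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: DMM} and Corollary~\ref{cor: main}}

\begin{proof}[Proof of Theorem~\ref{thm: DMM}]
Here $X$ need not be normal. Suppose that all iterates of $f$ are compressible. By Theorem~\ref{thm: main}, applied to the normalization of $X$, there is an abelian datum with an abelian subvariety $B$ such that $\rho(B)<\dim(B)$. By Lemma~\ref{lem: data}(2), $B$ is not $\varphi$-periodic. Since $\varphi$ is invertible on $H_1(A,\Q)$, the subvarieties $\varphi^t(B)$ are pairwise distinct.

The polarized map $\tf$ has a periodic point $x$ \cite[Theorem~5.1]{Fak03}. For every torsion point $b\in B$, the point $b\cdot x$ is preperiodic. So preperiodic points are dense in the image $Z\subset X$ of the orbit $B\cdot x$.

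Stabilizers in $A$ are finite, so the subvarieties $\tf^t(B\cdot x)=\varphi^t(B)\cdot\tf^t(x)$ are pairwise distinct. As $\tX\to X$ is finite, $Z$ is not preperiodic. Thus $f$ does not satisfy the dynamical Manin--Mumford condition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: main}]
By Lemma~\ref{lem: data}(2), $\delta(f)\leq\frac12\dim(X)$, which gives the inequality. Suppose that $\delta(f)>0$. By the same lemma there is a reduced datum with $\dim(A)\geq2$. We show that each of the three conditions fails.

(1) The quasi-\'etale cover $\tX$ maps onto a nonzero abelian variety. So it has connected \'etale covers of unbounded degree, and the smooth locus of $X$ has infinite \'etale fundamental group. For varieties of Fano type this group is finite by \cite[Theorem~2]{Xu14}.

(2) Let $Z$ be the fiber over the origin of an equivariant morphism $\tX\to A/F$, with $F$ finite. Then $\tX=(A\times Z)/F$, so there is a projective geometric quotient $\tX/A=Z/F$. The fibers of $X\to(\tX/A)/\Gamma$ have dimension $\dim(A)\geq2$. If $X$ is a surface or has Picard number one, the base is a point. Then $\tX$ is an abelian variety and $X$ is $Q$-abelian.

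(3) The cover $\tX\to X$ is \'etale over the given smooth periodic point, and some point $x$ above it is $\tf$-periodic. The space $\Lie(A)$ embeds in the tangent space at $x$, and an iterate of $\tf$ acts on it by the corresponding power of $\varphi$. So at least $\dim(A)\geq2$ eigenvalues of $df^j$ have modulus $q^{j/2}$.
\end{proof}

\section{Examples and further questions}

The following examples are built on the counterexample of Ghioca, Tucker and Zhang \cite{GTZ} to the original dynamical Manin--Mumford conjecture.

\begin{example}\label{ex: main}
Let $C=\C/\Z[i]$ and $A=C\times C$. The isogeny $\varphi=(2+i,\,2-i)$ is $5$-polarized. The diagonal $B$ meets $\Ker\varphi^\infty$ trivially, so $\rho(B)=0$.
\begin{enumerate}
\item The product of $d$ copies of $(A,\varphi)$ has defect $d$. So does its product with the map $z\mapsto z^5$ of $\mathbf P^1$. Hence the inequality of Corollary~\ref{cor: main} is optimal in every dimension.
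\item Let $\Gamma$ be generated by $(i,i)$. The quotient $A/\Gamma$ is a rational surface with quotient singularities. The cover $A\to A/\Gamma$ is quasi-\'etale and $B$ is $\Gamma$-stable. So every iterate of the induced map has essential dimension one.
\item The quotient of $A$ by the larger group $\langle i\rangle\times\langle i\rangle$ is $\mathbf P^1\times\mathbf P^1$. Here the defect is zero, although the image of $B$ violates the dynamical Manin--Mumford condition. So the converse of Theorem~\ref{thm: DMM} fails.
\item Choose an ample $H$ on $A$ with $\varphi^*H\sim5H$. Then $\varphi$ lifts to a polarized endomorphism of the normal projective cone over $(A,H)$. The cone has Picard number one and is not $Q$-abelian. So large iterates of the lift are incompressible, although all iterates on the MRC quotient $A$ are compressible.
\end{enumerate}
\end{example}

Our proof relies on compactness and gives no explicit value of $s$. In particular, it does not decide whether every endomorphism of $\mathbf P^n$ of degree greater than one is itself incompressible \cite[Question~1.7]{LZ}. We close with a question that asks whether large degree can replace iteration.

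\begin{question}
Fix a normal projective variety $X$ and an ample divisor $H$. Is there a $q_0$ such that $\ed(f)=\dim(X)-\delta(f)$ whenever $f^*H\sim qH$ with $q\geq q_0$, at least when the smooth locus of $X$ is simply connected?
\end{question}

\end{document}
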